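\documentclass[10pt, a4paper]{article}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}

\title{\textbf{A direct computation of the transversal slice of a quasi-homogeneous map germ}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f:(\CC^2,0)\to(\CC^3,0)$ be quasi-homogeneous, finitely determined and of corank $1$. Silva proved that a generic plane section of the image of $f$ has two or three characteristic exponents, and expressed them through the weights and degrees of $f$. We give a short proof by computing the first terms of a Puiseux expansion of the section. The only result on map germs that we use is the Mather--Gaffney criterion, and we apply it only along the two coordinate axes. Neither Milnor numbers nor equisingularity theory are needed. We also correct three slips in the statement of the theorem.
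\end{abstract}

\section{Introduction}

In what follows, $f:(\CC^2,0)\to(\CC^3,0)$ denotes a holomorphic map germ of corank $1$ which is finite and generically one-to-one. We write it as
\begin{equation}\label{form}
f(x,y)=(x,p(x,y),q(x,y)),
\end{equation}
where $p$ and $q$ vanish to order at least two at the origin.

Marar and Nu\~no-Ballesteros \cite{slice} attached to such a germ its \textit{transversal slice} $\gamma_f$, the branch cut out on $f(\CC^2)$ by a generic plane (Definition \ref{defslice}). To see what governs its topology, compare the germs
\[
f_1=(x,\ y^4,\ y^6+4xy^5-5x^3y^3+x^5y)\qquad\text{and}\qquad f_2=(x,\ y^4,\ y^6+x^5y),
\]
the first of which is taken from \cite[Ex. 5.5]{RS}. They are homogeneous of the same degrees, and both identify $(0,y)$ with $(0,-y)$. In target coordinates $(X,Y,Z)$, their sections by the plane $X=\lambda Y$, $\lambda\neq0$, are parametrized by
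\[
u\mapsto(u^4,\ u^6+4\lambda u^9+\cdots)\qquad\text{and}\qquad u\mapsto(u^4,\ u^6+\lambda^5u^{21}).
\]
The exponent $9$ comes from the monomial $xy^5$. The same monomial makes the two sheets of $f_1$ cross transversally along the image of the $y$-axis, whereas those of $f_2$ are tangent. Finite determinacy forbids such a tangency, which suggests a question.

\begin{flushleft}
\textbf{Question 1:} If $f$ is quasi-homogeneous and finitely determined, can the characteristic exponents of $\gamma_f$ be read directly from the behaviour of $f$ along the coordinate axes?
\end{flushleft}

We show that they can. This gives an elementary proof of the following theorem of Silva \cite[Th. 1.1]{silva}.

\begin{theorem}\label{main}
Let $f=(x,p,q)$ be as in {\rm(\ref{form})}, finitely determined and quasi-homogeneous, with $p$ and $q$ ordered so that $\ord p(0,y)\leq\ord q(0,y)$. Let $a,b$ be the weights of $x,y$ and let $d_2,d_3$ be the weighted degrees of $p,q$. Put $c=\min\{a,d_2\}$. Put $s=0$ if $f$ is generically one-to-one on the line $x=0$, and $s=1$ if it is not. Then, for every generic plane, the following hold.

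\smallskip
\noindent{\rm(i)} If $a\leq d_2$, $d_2/b\geq4$ and $\gcd(d_2,d_3)=2b$, then $b=1$ and the characteristic exponents of $\gamma_f$ are
\[
d_2,\qquad d_3,\qquad d_2+d_3-a.
\]

\noindent{\rm(ii)} In all other cases the characteristic exponents of $\gamma_f$ are
\[
\frac{d_2}{b}\qquad\text{and}\qquad k=\frac{(d_2-b)(d_3-b)\,c+(d_2-c)\,sab}{ab\,(d_2-b)}+1.
\]
\end{theorem}

This statement departs in three places from the one printed in the arXiv version of \cite{silva}. There, the first factor in the numerator of $k$ is $d_2-c$, the condition in (i) is $\gcd(d_2,d_3)=2$, and $p,q$ are ordered by $d_2\leq d_3$. The last difference matters only for the cross-cap. Section \ref{slips} shows that each change is necessary. The exponents above agree with those of Propositions 3.5 and 3.10 of \cite{silva}, from which the theorem is deduced there.

Silva's proof is the only earlier one that we know; the later paper \cite{SS} quotes the result from it. It uses Mond's description of the double point curve \cite{mond} and a formula for the Milnor number of $\gamma_f$ derived from \cite{MNP} and \cite{silvaJ}. In case (i) it also deforms $f$, shows that the deformation is Whitney equisingular by theorems of Damon \cite{damon}, Gaffney \cite{gaffney} and others, and then recovers the last exponent from the Milnor number.

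We keep the elementary part of that proof. For multiplicity at least $3$, the two-exponent cases are treated in \cite[Prop. 3.10, Cases A and C]{silva} by substituting a curve into $f$, and the monomial $x^\theta y$ of our Proposition \ref{large} appears in \cite[Lemma 3.8]{silva}. We replace the rest by two observations. First, if $f$ folds the $y$-axis, then transversality of the two sheets says that the Jacobian of $(p,q)$ restricts to a non-zero even monomial on that axis (Lemma \ref{axis}). Second, Euler's identity turns this monomial into the last characteristic term of $\gamma_f$ (Proposition \ref{small}). The second step evaluates on the branch the form $d_2Y\,dZ-d_3Z\,dY$, a device which goes back to Zariski \cite{zariski}.

Section \ref{prelim} states the standard facts that we use, and Section \ref{secslice} contains the whole proof. In Section \ref{secapp} we weaken the hypothesis of finite determinacy and justify the three corrections.

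\section{Preliminaries}\label{prelim}

Source coordinates are $(x,y)$ and target coordinates are $(X,Y,Z)$. Variables used as subscripts denote partial derivatives. In a power series, dots stand for terms of order higher than the last power displayed, whose coefficient is allowed to vanish.

\subsection{Double points and finite determinacy}

The \textit{double point curve} $D(f)$ consists of the points at which $f$ is not an immersion and the points which share their image with another point. We need $D(f)$ and $f(D(f))$ only as sets.

The germ $f$ is \textit{finitely determined} if, for some $r$, every germ with the same $r$-jet is obtained from $f$ by changes of coordinates in the source and the target. The stable singularities of maps from $\CC^2$ to $\CC^3$ are transverse double points, triple points and cross-caps, and the last two are isolated. The Mather--Gaffney criterion \cite[Th. 2.1]{wall} therefore takes the following well-known form.

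\begin{theorem}\label{MG}
The germ $f$ is finitely determined if and only if it has a finite representative such that, away from the origin:

\smallskip
{\rm(F1)} $f$ is an immersion;

{\rm(F2)} no three distinct points have the same image;

{\rm(F3)} at two distinct points with the same image, the images of $df$ are distinct planes.
\end{theorem}

\subsection{Characteristic exponents}

Let a plane branch be parametrized by $u\mapsto(u^n,\sum_{j>n}z_ju^j)$. Put $e_0=n$. As long as $\gcd(e_0,\dots,e_i)>1$, let $e_{i+1}$ be the least $j$ with $z_j\neq0$ which is not divisible by this gcd. The gcd reaches $1$ exactly when the parametrization is injective. In that case $e_0,e_1,\dots$ are the \textit{characteristic exponents} of the branch. They do not depend on the coordinates, and they are a complete invariant of its embedded topological type (see \cite{wallbook}).

\section{The slice of a quasi-homogeneous map germ}\label{secslice}

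We begin with the notion of genericity of \cite[Sec. 3]{slice}.

\begin{definition}\label{defslice}
A plane $H$ through the origin of $\CC^3$ is \emph{generic} for $f$ if it meets each of the following only at the origin: the line $df_0(\CC^2)$, the curve germ $f(D(f))$, and the tangent lines to the branches of $f(D(f))$. The plane curve germ $\gamma_f=H\cap f(\CC^2)$ is then called the \emph{transversal slice} of $f$.
\end{definition}

\begin{definition}
Let $a,b$ be coprime positive integers. A polynomial $g(x,y)$ is \emph{quasi-homogeneous of degree $d$} if $ai+bj=d$ for each of its monomials $x^iy^j$. The germ {\rm(\ref{form})} is \emph{quasi-homogeneous of type $(a,d_2,d_3;a,b)$} if $p$ and $q$ are quasi-homogeneous of degrees $d_2$ and $d_3$.
\end{definition}

Such a polynomial satisfies Euler's identity $axg_x+byg_y=d\cdot g$.

For the rest of this section, $f$ is as in Theorem \ref{main} and $H$ is any generic plane. We set
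\[
n=\frac{d_2}{b},\qquad m=\frac{d_3}{b},\qquad \ell=\frac{d_2+d_3-a}{b}.
\]
Since $f$ is finite, $p(0,y)\not\equiv0$, and so $n=\ord p(0,y)$ is an integer, at least $2$. The numbers $m$ and $\ell$ need not be integers.

Replace $Y$ by $Y-p(X,0)$ and $Z$ by $Z-q(X,0)$, rescale $Y$ and, if $d_2=d_3$, subtract a multiple of $Y$ from $Z$. This preserves the degrees and $s$, and gives
\begin{equation}\label{normal}
p\equiv y^n,\qquad q\equiv\beta y^m\pmod{xy},
\end{equation}
where $\beta=0$ unless $m$ is an integer greater than $n$.

In the new coordinates $H$ is a smooth surface transverse to the $X$-axis $df_0(\CC^2)$. Hence it is a graph $X=h(Y,Z)$, and $(Y,Z)$ are coordinates on it. Put $\lambda=h_Y(0,0)$. The vector $(\lambda,1,0)$ is tangent to $H$, so genericity implies that
\begin{equation}\label{gen}
\text{no branch of $f(D(f))$ is tangent to $(\lambda,1,0)$.}
\end{equation}

We need two lemmas. The first parametrizes the slice.

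\begin{lemma}\label{param}
The curve $f^{-1}(H)$ is smooth, and it has a parameter $u$ such that
\[
x=\lambda u^n+\cdots,\qquad y=u+\cdots,\qquad p=u^n.
\]
Thus $\gamma_f$ is parametrized by $Y=u^n$, $Z=q(x(u),y(u))$, and $\ord Z>n$. A monomial of weighted degree $d$ restricts to
\begin{equation}\label{monomial}
x^iy^j=\lambda^i\,u^{(d+i(d_2-a))/b}+\cdots.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{normal}), the equation $x=h(p,q)$ of $f^{-1}(H)$ has the form
\[
x\,(1+y\,g(x,y))=h(y^n,\beta y^m)=\lambda y^n+\cdots
\]
with $g$ holomorphic. The implicit function theorem solves it as $x=\lambda y^n+\cdots$. On this curve $xy$ has order greater than $n$, so $p=y^n+\cdots$ and $\ord q>n$. Take $u=p^{1/n}=y+\cdots$. Finally, $ai+bj=d$ gives $ni+j=(d+i(d_2-a))/b$.
\end{proof}

The second lemma expresses (F2) and (F3) along the $y$-axis. Let $\Delta=p_xq_y-p_yq_x$.

\begin{lemma}\label{axis}
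{\rm(a)} If $s=0$, then $\beta\neq0$ and $\gcd(n,m)=1$. If $s=1$, then either $\beta\neq0$ and $\gcd(n,m)=2$, or $\beta=0$ and $n=2$.

\smallskip
\noindent{\rm(b)} If $s=1$, then $\ell$ is an odd integer and $\Delta(0,y)=\kappa y^{\ell-1}$ with $\kappa\neq0$.
\end{lemma}

\begin{proof}
(a) Away from $0$, the map $y\mapsto f(0,y)=(0,y^n,\beta y^m)$ is $\gcd(n,m)$-to-one if $\beta\neq0$, and $n$-to-one if $\beta=0$. By (F2) it is at most two-to-one.

(b) By (a), $f(0,y)=f(0,-y)$, so $p_y(0,y)$ and $q_y(0,y)$ are odd functions of $y$. For $y\neq0$, the image of $df$ at $(0,y)$ is spanned by $(1,p_x,q_x)$ and $(0,p_y,q_y)$. It is therefore the plane
\[
\Delta(0,y)\,X-q_y(0,y)\,Y+p_y(0,y)\,Z=0.
\]
If $\Delta(0,y)$ were odd or zero, the planes at $(0,y)$ and $(0,-y)$ would coincide, contrary to (F3). But $\Delta$ is quasi-homogeneous of degree $d_2+d_3-a-b=(\ell-1)b$. So $\Delta(0,y)$ is a non-zero multiple of $y^{\ell-1}$, and $\ell-1$ is even.
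\end{proof}

By (\ref{monomial}), the sign of $d_2-a$ decides which monomials dominate on the slice. We divide the proof accordingly.

\subsection{The case $a<d_2$}

Here the exponent in (\ref{monomial}) increases with $i$, so the pure power of $y$ dominates.

\begin{proposition}\label{small}
Suppose that $a<d_2$. Then the characteristic exponents of $\gamma_f$ are
\[
\begin{array}{ll}
n,\ m & \text{if } s=0,\\
2,\ \ell & \text{if } s=1 \text{ and } n=2,\\
n,\ m,\ \ell\quad & \text{if } s=1 \text{ and } n>2.
\end{array}
\]
\end{proposition}

\begin{proof}
By (\ref{monomial}), $Z=\beta u^m+\cdots$. If $s=0$, Lemma \ref{axis}(a) finishes the proof.

Let $s=1$. The image of the $y$-axis is a branch of $f(D(f))$ tangent to $(0,1,0)$, so $\lambda\neq0$ by (\ref{gen}). Write a prime for $d/du$. Euler's identity and the chain rule give the two columns of
\[
\begin{pmatrix} d_2Y & Y'\\ d_3Z & Z'\end{pmatrix}
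=\begin{pmatrix} p_x & p_y\\ q_x & q_y\end{pmatrix}
\begin{pmatrix} ax & x'\\ by & y'\end{pmatrix}.
\]
By Lemma \ref{axis}(b) and (\ref{monomial}), $\Delta=\kappa u^{\ell-1}+\cdots$ on $f^{-1}(H)$. Taking determinants and using $nd_3=md_2$, we get
\[
d_2\,u^{n-1}\,(uZ'-mZ)=\bigl(\kappa u^{\ell-1}+\cdots\bigr)\bigl((a-d_2)\lambda u^n+\cdots\bigr).
\]
Hence $uZ'-mZ$ has order exactly $\ell$. The operator $u\,d/du-m$ multiplies $u^j$ by $j-m$, so the only power below $u^\ell$ that can occur in $Z$ is $u^m$. Since $\ell-m=(d_2-a)/b>0$, we obtain
\begin{equation}\label{puiseux}
Z=\beta u^m-\frac{\kappa\lambda}{n}\,u^{\ell}+\cdots,\qquad \kappa\lambda\neq0.
\end{equation}
By Lemma \ref{axis}, $\ell$ is odd, while the term $\beta u^m$ is zero or has even exponent. So for $n=2$ the characteristic exponents are $2,\ell$. For $n>2$ we have $\beta\neq0$ and $\gcd(n,m)=2$, so they are $n,m,\ell$.
\end{proof}

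\subsection{The case $a\geq d_2$}

Now the highest power of $x$ gives the lowest exponent in (\ref{monomial}), and we look along the $x$-axis.

\begin{proposition}\label{large}
Suppose that $a\geq d_2$. Then $\theta=(d_3-b)/a$ is a positive integer, and the characteristic exponents of $\gamma_f$ are $n$ and $n\theta+1$.
\end{proposition}

\begin{proof}
The degree of $xy$ exceeds $d_2$, so $p=y^n$ by (\ref{normal}). Condition (F1) at $(x,0)$ then gives $q_y(x,0)\not\equiv0$. Thus $q$ contains a term $\rho x^\theta y$ with $\rho\neq0$, and $\theta\geq1$ because $q$ has no linear term. Since $y$ divides $q$, every other term of $q$ has lower degree in $x$. By (\ref{monomial}),
\[
Z=\tau u^{n\theta+1}+\cdots,\qquad\text{where}\quad
\tau=\begin{cases}\rho\lambda^\theta & \text{if } a>d_2,\\ q(\lambda,1) & \text{if } a=d_2.\end{cases}
\]
As $\gcd(n,n\theta+1)=1$, it is enough to know that $\tau\neq0$. This fails for only finitely many values of $\lambda$, and we check that (\ref{gen}) excludes them.

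If $a=d_2$ and $q(\lambda,1)=0$, then $f(\lambda y^n,y)=y^n(\lambda,1,0)$. This line is covered $n$ times, so it is a branch of $f(D(f))$, contrary to (\ref{gen}).

If $a>d_2$, choose $\zeta\neq1$ with $\zeta^n=1$. The polynomial $q(x,1)-q(x,\zeta)$ has degree $\theta\geq1$, so it has a root $x_0$. Then
\[
f(x_0t^a,t^b)=f(x_0t^a,\zeta t^b)=(x_0t^a,\ t^{d_2},\ q(x_0,1)\,t^{d_3})
\]
traces a branch of $f(D(f))$. It is tangent to $(0,1,0)$ because $d_2<a<d_3$. Hence $\lambda\neq0$ by (\ref{gen}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{small} and \ref{large}, there are three exponents exactly when
\begin{equation}\label{three}
a<d_2,\qquad s=1,\qquad n>2.
\end{equation}
By Lemma \ref{axis}(a), these conditions imply those of (i). Conversely, under the conditions of (i) both $n$ and $m$ are even, so $s=1$. Then $\ell$ is odd, so $\ell\neq m$, which means $a\neq d_2$. Thus (\ref{three}) holds. In this case $b$ divides $a=b(n+m-\ell)$, so $b=1$ and $(n,m,\ell)=(d_2,d_3,d_2+d_3-a)$. This proves (i).

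For (ii), write
\[
k=1+\frac{(d_3-b)\,c}{ab}+s\,\frac{d_2-c}{d_2-b}.
\]
If $a\geq d_2$, then $c=d_2$ and $k=n\theta+1$. If $a<d_2$ and $s=0$, then $c=a$ and $k=m$. If $a<d_2$, $s=1$ and $n=2$, then $d_2-b=b$ and $k=m+(d_2-a)/b=\ell$. These are the values found in the two propositions.
\end{proof}

\begin{remark}\rm
The exponents depend only on the weights and degrees. Indeed, $s$ matters only when $a<d_2$, and then $s=0$ if and only if $\gcd(d_2,d_3)=b$. One implication is Lemma \ref{axis}(a). For the other, suppose that $s=1$ and $\gcd(d_2,d_3)=b$. By Lemma \ref{axis}, $n=2$ and both $m$ and $\ell$ are odd integers. This is impossible, since $\ell-m=2-a/b$ lies strictly between $0$ and $2$.
\end{remark}

\begin{example}\rm
The germ $f_1$ of the Introduction has type $(1,4,6;1,1)$, with $s=1$ and $\Delta(0,y)=-16y^8$. Formula (\ref{puiseux}) reads $Z=u^6+4\lambda u^9+\cdots$, and the exponents are $4,6,9$.
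\end{example}

\section{An application and some examples}\label{secapp}

\subsection{An application}

The proof never uses (F1)--(F3) away from the coordinate axes. It therefore gives more than was stated.

\begin{corollary}
Theorem \ref{main} remains true for a finite, generically one-to-one, quasi-homogeneous germ {\rm(\ref{form})} which is not assumed to be finitely determined, provided that {\rm(F1)} holds on the punctured $x$-axis and that {\rm(F2)} and {\rm(F3)} hold on the punctured $y$-axis.
\end{corollary}

For instance, the corollary applies to $(x,y^3,y^4+x^3y)$. This germ is three-to-one on the curve $x^3+y^3=0$, so it is not finitely determined. The germ $f_2$ of the Introduction, whose slice has exponents $4,6,21$, shows that (F3) on the $y$-axis cannot be dropped.

\subsection{Examples concerning the statement}\label{slips}

The following examples account for the three differences between Theorem \ref{main} and the statement in the arXiv version of \cite{silva}.

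\begin{example}\rm
Mond's germ $H_2=(x,y^3,xy+y^5)$ has type $(4,3,5;4,1)$, so $c=d_2$. With $d_2-c$ as the first factor of the numerator, the formula would give $k=1$. The exponents are $3,4$, by Proposition \ref{large}.
\end{example}

\begin{example}\rm
The germ $f=(x,y^4,y^7+x^4y)$ has type $(3,8,14;3,2)$ and is an immersion away from the origin. Two distinct points with the same image have the form $(x,y)$ and $(x,\zeta y)$, where $y\neq0$, $\zeta^4=1$, $\zeta\neq1$ and
\[
q(x,y)-q(x,\zeta y)=(1-\zeta)\,y\,(x^4-\zeta^{-1}y^6)=0.
\]
The point $(x,y)$ determines $\zeta$, so (F2) holds. The two sheets are graphs over the $(X,Y)$-plane, and the difference above has non-zero $x$-derivative at such a point, so (F3) holds. Thus $f$ is finitely determined.

Here $a\leq d_2$, $d_2/b=4$ and $\gcd(d_2,d_3)=2$. Yet the exponents are $4,7$, by Proposition \ref{small}, and not $8,14,19$. So the condition in (i) must be $\gcd(d_2,d_3)=2b$.
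\end{example}

\begin{example}\rm
Give the cross-cap $(x,xy,y^2)$ weights $a<b$. Ordering by degree would give $d_2=a+b$, and $d_2/b$ would not be an integer. With our ordering, Theorem \ref{main} gives the correct exponents $2,3$.

No other singularity is affected. Indeed, suppose that $d_3<d_2$ in our ordering. Then $\beta=0$, and Lemma \ref{axis} gives $n=2$ and $\Delta(0,y)=-2y\,q_x(0,y)\not\equiv0$. So $q$ contains a monomial $xy^j$ with $j\geq1$ and $a+jb<2b$. Hence $j=1$ and $a<b$, and $f$ is a cross-cap.
\end{example}

\begin{thebibliography}{99}

\bibitem{damon} J. Damon, \textit{Topological triviality and versality for subgroups of $\mathcal{A}$ and $\mathcal{K}$. II. Sufficient conditions and applications}, Nonlinearity \textbf{5} (1992), 373--412.

\bibitem{gaffney} T. Gaffney, \textit{Polar multiplicities and equisingularity of map germs}, Topology \textbf{32} (1993), 185--223.

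\bibitem{slice} W.L. Marar and J.J. Nu\~no-Ballesteros, \textit{Slicing corank 1 map germs from $\CC^2$ to $\CC^3$}, Q. J. Math. \textbf{65} (2014), 1375--1395.

\bibitem{MNP} W.L. Marar, J.J. Nu\~no-Ballesteros and G. Pe\~nafort-Sanchis, \textit{Double point curves for corank 2 map germs from $\CC^2$ to $\CC^3$}, Topology Appl. \textbf{159} (2012), 526--536.

\bibitem{mond} D. Mond, \textit{The number of vanishing cycles for a quasihomogeneous mapping from $\CC^2$ to $\CC^3$}, Quart. J. Math. Oxford (2) \textbf{42} (1991), 335--345.

\bibitem{RS} M.A.S. Ruas and O.N. Silva, \textit{Whitney equisingularity of families of surfaces in $\CC^3$}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 353--369.

\bibitem{silvaJ} O.N. Silva, \textit{A formula to calculate the invariant $J$ of a quasi-homogeneous map germ}, arXiv:2001.03590.

\bibitem{silva} O.N. Silva, \textit{On the topology of the transversal slice of a quasi-homogeneous map germ}, Math. Proc. Cambridge Philos. Soc., published online in 2023; arXiv:2107.13043. Our numbering and comments refer to the arXiv version.

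\bibitem{SS} O.N. Silva and M.M. Silva Jr., \textit{Transverse slices, Ruas' conjecture, and Zariski's multiplicity conjecture for quasihomogeneous surfaces}, arXiv:2509.01634.

\bibitem{wall} C.T.C. Wall, \textit{Finite determinacy of smooth map-germs}, Bull. London Math. Soc. \textbf{13} (1981), 481--539.

\bibitem{wallbook} C.T.C. Wall, \textit{Singular Points of Plane Curves}, London Math. Soc. Student Texts 63, Cambridge University Press, 2004.

\bibitem{zariski} O. Zariski, \textit{Characterization of plane algebroid curves whose module of differentials has maximum torsion}, Proc. Nat. Acad. Sci. U.S.A. \textbf{56} (1966), 781--786.

\end{thebibliography}

\end{document}
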